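\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Qtr}{\mathbb{Q}^{\mathrm{tr}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
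\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\mab}{{\mathrm{mab}}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Inn}{{\mathrm{Inn}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\Spec}{{\mathrm{Spec}\,}}
\newcommand{\bphi}{\bar{\varphi}}

\title{Reconstruction of arithmetic curves of arbitrary degree from their quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takahashi attached topological quandles $Q(X,\cM)$ and $Q^\ab(X,\cM)$
to an arithmetic curve $X=\Spec\cO_K\setminus S$ and a set $\cM$ of closed points.
He recovered $X$ from them when $[K:\bQ]\leq 2$, $\#S=1$,
$\pi_1^\ab(X)$ is infinite and $\cM$ has density $1$.

We treat all number fields $K$ and all finite sets $S$.
If some prime number is invertible on $X$ and $\cM$ has density $1$,
then $Q(X,\cM)$ determines $X$,
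and $Q^\ab(X,\cM)$ determines $K$ provided that $K$ is not totally real.
If we only assume that $\pi_1^\ab(X)$ is infinite,
$Q^\ab(X,\cM)$ determines $K$ whenever $K$ is normal or of degree at most $6$.
Two totally real fields of degree $8$ show that it does not determine $K$ in general.
\end{abstract}

\maketitle

\section{Introduction}

A quandle is a set with a binary operation $\rhd$
for which each map $s_x: y\mapsto x\rhd y$ is an automorphism fixing $x$.
Joyce (\cite{Joyce}) and Matveev (\cite{Matveev}) attached a quandle to every knot
and showed that it characterizes the knot up to orientations.
Takahashi (\cite{Tak}) carried this construction over to arithmetic schemes,
where closed points take the place of loops
and Frobenius automorphisms that of monodromy.

By an arithmetic curve we mean a scheme $X=\Spec\cO_K\setminus S$,
with $K$ a number field and $S$ a finite set of primes.
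Let $\cM$ be a set of closed points of $X$.
The points above $\cM$ in an unramified Galois cover form a topological quandle,
in which $s_x$ is the Frobenius automorphism at $x$.
The maximal such cover gives a quandle $Q(X,\cM)$,
and the maximal abelian one gives $Q^\ab(X,\cM)$.
When $\cM$ has density $1$, the Galois group can be recovered from the quandle.
An isomorphism $\varphi$ of quandles thus induces an isomorphism $\psi$ of Galois groups
which matches Frobenius elements.
The difficulty is that these elements carry no labels:
not even their residue characteristics are given.

The main theorem of \cite{Tak} concerns two curves
$\Spec\cO_K\setminus\{\fp\}$ and $\Spec\cO_{K'}\setminus\{\fp'\}$
with infinite $\pi_1^\ab$, where both fields have degree at most $2$.
It says that an isomorphism of the abelian quandles preserves residue characteristics
and forces $(K,\fp)\cong(K',\fp')$,
and that outside the real quadratic case
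it acts on $\cM$ through a field isomorphism.
We remove the restrictions on the degree and on $\#S$.
In the next two statements $X$ and $X'$ are arbitrary arithmetic curves,
and $\cM$ and $\cM'$ have density $1$.

\begin{theorem}[Theorems \ref{thm_ab} and \ref{thm_full}]\label{intro_main}
Assume that some prime number is invertible on $X$.

(1) For any isomorphism $\varphi: Q(X,\cM)\to Q(X',\cM')$,
the isomorphism $\psi:\pi_1(X)\to\pi_1(X')$
is induced by a unique isomorphism of the maximal unramified covers,
which lies over an isomorphism $X\cong X'$.
The quandle of the maximal metabelian cover already determines $X$.

(2) Any isomorphism $\varphi: Q^\ab(X,\cM)\to Q^\ab(X',\cM')$
preserves the norm of every prime in $\cM$,
and $\psi$ preserves the $L$-functions of all characters.
If $K$ is not totally real, then $\psi$ is induced by a unique isomorphism $K\to K'$.
\end{theorem}

Under the weaker hypothesis of \cite{Tak} we obtain the following.

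\begin{theorem}[Theorem \ref{thm_general}]\label{intro_general}
Assume that $\pi_1^\ab(X)$ is infinite and that $Q^\ab(X,\cM)\cong Q^\ab(X',\cM')$.
Then $K$ and $K'$ have the same degree and the same normal closure.
If $K$ is normal over $\bQ$ or has degree at most $6$, then $K\cong K'$,
and if moreover $S=\{\fp\}$ and $S'=\{\fp'\}$, then $(K,\fp)\cong(K',\fp')$.
\end{theorem}

One would like the last conclusion to hold for every number field.
This is false, and the exclusion of totally real fields
in Theorem \ref{intro_main} (2) cannot be dropped.

\begin{theorem}[Theorem \ref{thm_example}]
There are non-isomorphic totally real fields $K_1$, $K_2$ of degree $8$,
in which $3$ is inert, such that the curves $\Spec\cO_{K_i}\setminus\{(3)\}$,
with all their closed points, have isomorphic abelian quandles.
\end{theorem}

For fields which are not totally real,
the density hypothesis can be replaced by a finite one.
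Among such fields of degree at most $n$, with a given prime inverted,
$8n^2$ primes of degree one with distinct residue characteristics
suffice to determine the field (Theorem \ref{thm_finite}).

All these results are unconditional.
We do not decide the case of degree $7$ in Theorem \ref{intro_general},
nor whether $Q(X,\cM)$ determines $X$ when no prime is invertible.
In Theorem \ref{intro_main} (1) one may also ask whether $\varphi$ itself,
and not only $\psi$, is induced by the isomorphism of covers.
We prove this in Theorem \ref{thm_points},
but only assuming the algebraic independence of $p$-adic logarithms.

Here is the idea of the proof.
The argument of \cite{Tak} uses explicit coordinates on $\pi_1^\ab(X)$,
which has rank $1$ or $2$ there.
In general even the rank is the subject of Leopoldt's conjecture,
so we work with one homomorphism $f:\pi_1^\ab(X)\to\bQ_p$ at a time.
It is a linear form, with unknown $p$-adic coefficients,
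in the logarithms of the conjugates of an algebraic number.
Each pair of corresponding primes therefore gives a linear relation among logarithms,
always with the same coefficients.
A theorem of Waldschmidt implies that, for all but finitely many primes $l$,
these relations remain true when the logarithm is replaced by an $l$-adic valuation.
At a prime of degree one, the valuations display the coefficients one by one,
together with the Galois action on the embeddings of $K$ which index them.
This Galois action gives us the field.

\begin{remark}
We indicate how this relates to earlier work.

(1) Both the recovery of the Galois group and the idea of applying
$p$-adic transcendence theory to this problem are due to Takahashi.
Emsalem \cite{Ems} used Waldschmidt's theorem to study ideals
with trivial Artin symbol in a $\bZ_p$-extension,
and Proposition \ref{prop_key} adapts this idea to two fields at once.
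The proof that rational abelian $p$-adic representations are locally algebraic
(\cite{Serre}, \cite{Hen}) is in the same spirit.

(2) Cornelissen, de Smit, Li, Marcolli and Smit \cite{CdSLMS} recover a number field
from its abelianized absolute Galois group with the $L$-functions of all characters.
Zheng \cite{Zheng} does so with ramification restricted to a set $S$ of density $1$,
and also treats metabelian quotients.
In these works the norms of primes can be read off from the data, and $S$ is infinite.
Theorem \ref{thm_ab} includes such a characterization by $L$-functions for finite $S$.

(3) For reconstruction from the group $\pi_1(X)$ alone,
see Ivanov \cite{Ivanov} and, for large $S$, Shimizu \cite{Shimizu}.
Comparing a field with its subfields by counting $\bZ_p$-extensions
(Lemma \ref{lem_core}), and gluing isomorphisms of finite layers,
are familiar devices in that subject; see \cite{Shimizu}.
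\end{remark}

Section 2 recalls the quandles in question,
and Section 3 contains the transcendence argument.
The reconstruction theorems are proved in Section 4
and the counterexample is given in Section 5.
Section 6 deals with the action of isomorphisms on individual points.

\section{Quandles associated to Galois covers}

\begin{notation}
For an arithmetic curve $X=\Spec\cO_K\setminus S$,
let $K_S$ be the maximal extension of $K$ unramified at the finite primes outside $S$,
and $K_S^\ab$ and $K_S^\mab$ its maximal abelian and metabelian subextensions.
We write $\pi_1(X)=\Gal(K_S/K)$ and $\pi_1^\ab(X)=\Gal(K_S^\ab/K)$.
A prime $\fl$ has norm $N\fl$ and residue characteristic $c(\fl)$.
It has \emph{degree one} if $K_\fl=\bQ_{c(\fl)}$.
Density means Dirichlet density.
Primed symbols refer to a second curve $X'$.
\end{notation}

Let $L\subseteq K_S$ be Galois over $K$ with group $G$,
and $\cM$ a set of closed points of $X$.
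The space $Q=Q(L/K,\cM)$ consists of the primes of $L$ above $\cM$,
with the inverse limit of the discrete topologies at finite levels.
Let $F_x\in G$ be the Frobenius element of $x\in Q$.
The associated automorphism of schemes acts on primes by $F_x^{-1}$,
and the operation is $x\rhd y=F_x^{-1}(y)$.
For $L=K_S$, $K_S^\ab$ and $K_S^\mab$
we write $Q(X,\cM)$, $Q^\ab(X,\cM)$ and $Q^\mab(X,\cM)$.
Isomorphisms of quandles are always required to be homeomorphisms.

We use three facts from \cite[\S3 and \S4.1]{Tak}.
First, $Q$ is the disjoint union of the spaces $G/\overline{\langle F_x\rangle}$,
where $x$ runs through representatives of $G\backslash Q=\cM$.
Second, the map from $G$ to the space $C(Q,Q)$ of continuous maps,
with the compact-open topology, is continuous.
Third, if $\cM$ has density $1$, this map identifies $G$
with the closure of $\Inn(Q)=\langle s_x\mid x\in Q\rangle$.

\begin{proposition}[\cite{Tak}]\label{prop_group}
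Let $\cM$ and $\cM'$ have density $1$.

(1) An isomorphism $\varphi: Q(L/K,\cM)\to Q(L'/K',\cM')$
induces an isomorphism $\psi: G\to G'$ of profinite groups with
$\varphi(gx)=\psi(g)\varphi(x)$ and $\psi(F_x)=F_{\varphi(x)}$,
and hence a bijection $\bphi:\cM\to\cM'$.

(2) If $G$ and $G'$ are abelian, then any isomorphism $\psi$ and bijection $\bphi$
satisfying $\psi(F_\fl)=F_{\bphi(\fl)}$ for all $\fl\in\cM$ arise in this way.
\end{proposition}
\begin{proof}
For (1), let $\psi$ be conjugation by $\varphi$.
For (2), take the union of the maps
$G/\overline{\langle F_\fl\rangle}\to G'/\overline{\langle F_{\bphi(\fl)}\rangle}$
induced by $\psi$.
\end{proof}

When $G=\pi_1^\ab(X)$ and $G'=\pi_1^\ab(X')$,
we call $(\psi,\bphi)$ as in (2) a \emph{compatible pair}.

\section{$p$-adic logarithms and transcendence results}

Fix an algebraic closure $\Qbar$, put $\Gamma=\Gal(\Qbar/\bQ)$,
and choose an embedding $\Qbar\to\Qbar_p$ for each $p$.
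Let $\Sigma_K$ be the set of embeddings $K\to\Qbar$.
It is a transitive $\Gamma$-set.

\subsection{Weights and cores}

Let $H_p(K)$ be the space of continuous homomorphisms
from the absolute Galois group of $K$ to $\bQ_p$.
Any $f\in H_p(K)$ is unramified outside $p$,
so the Artin map turns it into an additive function of the fractional ideals prime to $p$.
By class field theory (see \cite[\S13.1]{Was}),
there is a unique linear form $\lambda_f$ on $K\otimes\bQ_p$
with $f(\alpha\cO_K)=\lambda_f(\log_p\alpha)$ for all $\alpha\in K^\times$ prime to $p$,
and $f\mapsto\lambda_f$ identifies $H_p(K)$ with the annihilator of $\log_p\cO_K^\times$.
Expanding $\lambda_f$ in the basis $\Sigma_K$, we get
\begin{equation}\label{eq_weights}
f(\alpha\cO_K)=\sum_{\tau\in\Sigma_K}a_f(\tau)\log_p\tau\alpha,
\qquad a_f(\tau)\in\Qbar_p.
\end{equation}
We call the $a_f(\tau)$ the \emph{weights} of $f$. They determine $f$.
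For instance, the logarithm of the cyclotomic character is
$\nu_K(\fa)=\log_pN\fa$, and all its weights are $1$.

We say that $f$ \emph{comes from} a subfield $k$
if $f=f^0\circ N_{K/k}$ for some $f^0\in H_p(k)$.
Then $a_f(\tau)=a_{f^0}(\tau|_k)$, so $f^0$ is unique.
Conversely, if $a_f(\tau)$ depends only on $\tau|_k$,
then $f$ comes from $k$, with $f^0(\fa)=f(\fa\cO_K)/[K:k]$.

\begin{definition}
Let $(f_i)$ be a family with $f_i\in H_{p_i}(K)$.
Write $\tau_1\sim\tau_2$ if $a_{f_i}(\gamma\tau_1)=a_{f_i}(\gamma\tau_2)$
for all $i$ and all $\gamma\in\Gamma$.
This equivalence relation on $\Sigma_K$ is $\Gamma$-invariant,
so there is a unique subfield $k\subseteq K$
such that $\tau_1\sim\tau_2$ if and only if $\tau_1|_k=\tau_2|_k$.
We call $k$ the \emph{core} of the family.
It is the smallest subfield from which all $f_i$ come,
and we write $f_i^0$ for the corresponding elements of $H_{p_i}(k)$.
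\end{definition}

\begin{lemma}\label{lem_core}
If $K$ is not totally real, then $\dim H_p(K)\geq2$
and some $f\in H_p(K)$ has core $K$.
\end{lemma}
\begin{proof}
Let $k$ be a proper subfield.
The span of $\log_p\cO_k^\times$ has codimension at most
$\operatorname{rank}\cO_K^\times-\operatorname{rank}\cO_k^\times$
in the span of $\log_p\cO_K^\times$.
By the Unit Theorem,
\[
\dim H_p(K)-\dim H_p(k)\geq r_2(K)-r_2(k),
\]
where $r_2$ is the number of complex places.
The right hand side is positive, since $r_2(K)>0$ and $r_2(K)\geq[K:k]\,r_2(k)$.
Taking $k=\bQ$ gives the first assertion.
The second holds because $H_p(K)$ is not a finite union of proper subspaces.
\end{proof}

\begin{lemma}\label{lem_match}
Let $f_i\in H_{p_i}(K)$ and $f'_i\in H_{p_i}(K')$ be families with cores $k$ and $k'$.
Suppose that $\tau\in\Sigma_K$ and $\tau'\in\Sigma_{K'}$ satisfy
$a_{f_i}(\gamma\tau)=a_{f'_i}(\gamma\tau')$ for all $i$ and $\gamma$.
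Then there is a unique isomorphism $\sigma:k\to k'$
carrying each $f_i^0$ to $f_i^{\prime\,0}$,
and it satisfies $\tau|_k=\tau'\sigma$.
\end{lemma}
\begin{proof}
An element $\delta\in\Gamma$ fixes $\tau(k)$ pointwise if and only if
$a_{f_i}(\gamma\delta\tau)=a_{f_i}(\gamma\tau)$ for all $i$ and $\gamma$.
By assumption this is also the condition for $\delta$ to fix $\tau'(k')$ pointwise.
Hence $\tau(k)=\tau'(k')$, and we define $\sigma$ by $\tau|_k=\tau'\sigma$.
Every $\rho\in\Sigma_{k'}$ is the restriction of some $\gamma\tau'$,
so $a_{f_i^{\prime\,0}}(\rho)=a_{f_i^0}(\rho\sigma)$ for all $\rho$.
This says exactly that $\sigma$ carries $f_i^0$ to $f_i^{\prime\,0}$.
If $\sigma_1$ has the same property, then
$a_{f_i^0}(\gamma\rho\sigma)=a_{f_i^0}(\gamma\rho\sigma_1)$ for all $i$ and $\gamma$,
and $\rho\sigma=\rho\sigma_1$ by the definition of the core.
\end{proof}

\subsection{From logarithms to valuations}

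Let $\cL_p\subset\Qbar_p$ be the $\bQ$-vector space of logarithms
of those algebraic numbers which are units in $\Qbar_p$.
The kernel of $\log_p$ on such units consists of roots of unity.
The result we need from transcendence theory is the following.

\begin{theorem}[Waldschmidt--Masser; \cite{Wal}, {\cite[Theorem 5.1]{Das}}]\label{thm_wm}
Let $B$ be a $d\times m$ matrix with entries in $\cL_p$ and of rank less than $dm/(d+m)$.
Then there are $P\in\mathrm{GL}_d(\bQ)$ and $R\in\mathrm{GL}_m(\bQ)$
such that $PBR$ has a zero block of size $d'\times m'$ with $d'/d+m'/m>1$.
\end{theorem}

The next consequence is known (cf. \cite{Ems}); we include the deduction.

\begin{corollary}\label{cor_hyperplane}
If $c_1,\dots,c_d\in\Qbar_p$ are linearly independent over $\bQ$,
then the solutions $x\in\cL_p^d$ of $\sum c_ix_i=0$
form a $\bQ$-vector space of dimension at most $d(d-1)$.
\end{corollary}
\begin{proof}
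We use induction on $d$, the case $d=0$ being trivial.
Suppose that there are $m=d(d-1)+1$ independent solutions.
They are the columns of a matrix of rank at most $d-1<dm/(d+m)$.
Apply Theorem \ref{thm_wm} and replace the row $(c_i)$ by $(c_i)P^{-1}$,
whose entries are still independent.
We obtain $m'$ independent solutions which vanish in the same $d'\geq1$ coordinates.
By induction $m'\leq(d-d')(d-1)$.
This contradicts $m'>m(d-d')/d\geq(d-1)(d-d')$.
\end{proof}

We regard a prime $w$ of $\Qbar$ above $l$ as a valuation with $w(l)=1$.
Replacing the logarithm in \eqref{eq_weights} by $w$,
we attach to a fractional ideal $\fa$ the function
\[
\Theta_f(\fa):\ w\longmapsto\sum_{\tau\in\Sigma_K}a_f(\tau)\,w(\tau\fa).
\]
It is additive in $\fa$,
and $\Theta_f(\fa)=\Theta_{f^0}(N_{K/k}\fa)$ if $f=f^0\circ N_{K/k}$.
For a prime $\fl$, the function $\Theta_f(\fl)$ is supported above $c(\fl)$.
If $\fl$ has degree one and $w$ lies above $c(\fl)$,
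then exactly one embedding $\tau=\tau_{\fl,w}$ has $w(\tau\fl)\neq0$,
and for it $w(\tau\fl)=1$. Therefore
\begin{equation}\label{eq_read}
\Theta_f(\fl)(\gamma w)=a_f(\gamma\tau_{\fl,w})\qquad(\gamma\in\Gamma).
\end{equation}
Thus the values of $\Theta_f(\fl)$ above $c(\fl)$ are precisely the weights of $f$.

\begin{proposition}\label{prop_key}
Let $f\in H_p(K)$, $f'\in H_p(K')$ and $d=[K:\bQ]+[K':\bQ]$.
There is a set $E$ of at most $2d(d-1)$ prime numbers with the following property.
If $\fl$ and $\fl'$ are primes of $K$ and $K'$, not above $p$, with $f(\fl)=f'(\fl')$,
then $\Theta_f(\fl)$ and $\Theta_{f'}(\fl')$ agree at every $w$ not above $E$.
\end{proposition}
\begin{proof}
Let $c_1,\dots,c_e$ be a $\bZ$-basis of the group generated by the weights of $f$ and $f'$,
so that $e\leq d$.
Write $a_f(\tau)=\sum_i n_{i\tau}c_i$ and $a_{f'}(\tau')=\sum_i n'_{i\tau'}c_i$,
and let $h$ be the product of the class numbers of $K$ and $K'$.
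For a pair $(\fl,\fl')$ as in the statement,
choose generators $\alpha$ and $\alpha'$ of $\fl^h$ and $\fl'^h$, and put
\[
\beta_i=\prod_\tau(\tau\alpha)^{n_{i\tau}}\prod_{\tau'}(\tau'\alpha')^{-n'_{i\tau'}}.
\]
Then we have
\[
\sum_ic_i\log_p\beta_i=h\bigl(f(\fl)-f'(\fl')\bigr)=0,\qquad
\sum_ic_i\,w(\beta_i)=h\bigl(\Theta_f(\fl)-\Theta_{f'}(\fl')\bigr)(w).
\]
By the first equation and Corollary \ref{cor_hyperplane},
the vectors $(\beta_i)$ attached to all the pairs
generate a subgroup of $(\Qbar^\times)^e$ of rank at most $d(d-1)$.
By the second, the functions $\Theta_f(\fl)-\Theta_{f'}(\fl')$
span a $\bQ$-vector space of dimension at most $d(d-1)$.
Choose a basis among these functions.
Each member is supported above at most two prime numbers,
and we let $E$ consist of these.
\end{proof}

\section{Reconstruction of arithmetic curves}

\subsection{Reconstruction of the core}

\begin{proposition}\label{prop_core}
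Let $(\psi,\bphi)$ be a compatible pair,
and $f_i:\pi_1^\ab(X)\to\bQ_{p_i}$ a finite nonempty family
of nonzero continuous homomorphisms.
Put $f'_i=f_i\circ\psi^{-1}$, and let $k$ and $k'$ be the cores of the two families.

(1) There is a unique isomorphism $\sigma:k\to k'$ carrying each $f_i^0$ to $f_i^{\prime\,0}$.

(2) There is a finite set $E$ of prime numbers with the following property.
Let $\fl\in\cM$ and $\fl'=\bphi(\fl)$,
and suppose that one of them has degree one and does not lie above $E$.
Then $c(\fl)=c(\fl')$, and $\Theta_{f_i}(\fl)=\Theta_{f'_i}(\fl')$ for all $i$.
If in addition both have degree one, then $N_{K'/k'}\fl'=\sigma(N_{K/k}\fl)$.
\end{proposition}
\begin{proof}
Let $E$ contain the sets given by Proposition \ref{prop_key} for the pairs $(f_i,f'_i)$.
Add $c(\fl)$ and $c(\bphi(\fl))$ for the finitely many $\fl\in\cM$
for which one of these two numbers is some $p_i$.

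Let $\fl$ and $\fl'$ be as in (2).
By symmetry we may assume that $\fl$ has degree one and $l=c(\fl)\notin E$.
As $f_i(\fl)=f'_i(\fl')$,
the functions $\Theta_{f_i}(\fl)$ and $\Theta_{f'_i}(\fl')$ agree above $l$.
The first does not vanish identically there, by \eqref{eq_read}.
Hence $c(\fl')=l$, and the two functions are equal.

If $\fl'$ also has degree one, choose $w$ above $l$.
By \eqref{eq_read}, Lemma \ref{lem_match} applies to $\tau_{\fl,w}$ and $\tau_{\fl',w}$.
It yields the unique $\sigma$ of (1), with $\tau_{\fl,w}|_k=\tau_{\fl',w}\sigma$.
Thus $\sigma$ maps the prime below $\fl$ to the prime below $\fl'$.
Finally, this case does occur, since $\cM$ contains primes above infinitely many $l$
which split completely in both $K$ and $K'$.
\end{proof}

In this situation, call a prime number $l\notin E$ \emph{good}
if it is unramified in $K$ and $K'$, lies below no prime of $S$ or $S'$,
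and all primes of degree one above it in $K$ and $K'$ belong to $\cM$ and $\cM'$.
The good primes have density $1$.

By class field theory, $\pi_1^\ab(X)$ is the product of a finite group
and finitely many groups $\bZ_p$, for various $p$.
Define the \emph{core of $X$} to be the core of the family
of all continuous homomorphisms from $\pi_1^\ab(X)$ to the fields $\bQ_p$.

\begin{theorem}\label{thm_general}
Assume that $\pi_1^\ab(X)$ is infinite and that $\cM$ and $\cM'$ have density $1$.
Let $\varphi:Q^\ab(X,\cM)\to Q^\ab(X',\cM')$ be an isomorphism.

(1) The cores of $X$ and $X'$ are isomorphic,
and $\bphi$ preserves the residue characteristics
of all but finitely many primes of degree one in $\cM$.

(2) The fields $K$ and $K'$ have the same degree and the same normal closure.

(3) Suppose that $K$ is normal over $\bQ$, or has degree at most $6$,
or is equal to the core of $X$.
Then there is an isomorphism $K\to K'$.
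If $S=\{\fp\}$ and $S'=\{\fp'\}$, it can be chosen to map $\fp$ to $\fp'$.
\end{theorem}
\begin{proof}
(1) Apply Proposition \ref{prop_core} to a union $(f_i)$
of bases of the spaces $\Hom(\pi_1^\ab(X),\bQ_p)$.
We identify the cores $k$ and $k'$ by $\sigma$.

(2) If a good prime $l$ splits completely in $K$,
then $\bphi$ gives $[K:\bQ]$ distinct primes of $K'$ above $l$.
So $[K:\bQ]\leq[K':\bQ]$. By symmetry the degrees are equal,
and then the same good primes split completely in $K$ and in $K'$.
By the Density Theorem the normal closures coincide.

(3) We show that $K$ and $K'$ are isomorphic over $k$.
This follows from (2) if $K$ is normal or $K=k$.
In the remaining case $[K:\bQ]\leq6$ and $[k:\bQ]\leq3$.

Let $\fl$ be a prime of degree one of $K$ above a good prime $l$.
We claim that $\bphi(\fl)$ has degree one.
Write $N_{K/k}\fl=\fl_0$ and $N_{K'/k}\bphi(\fl)=\fm^e$ with $\fm$ prime,
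and put $g=f_1^0$. Then $\Theta_g(\fl_0)=e\,\Theta_g(\fm)$.
If $\fm$ did not have degree one, $k$ would be cubic with $l\cO_k=\fl_0\fm$.
Denoting the sum of the weights of $g$ by $s$,
we would get $a_g(\tau)=e(s-a_g(\tau))$ for all $\tau$.
So all weights would be equal to one number $a$, with $a=2ea$, contradicting $g\neq0$.
Hence $\fm$ has degree one.
By \eqref{eq_read} the finite set of weights of $g$,
which has a nonzero element, is stable under multiplication by $e$.
Thus $e=1$, which proves the claim. The same holds for $\bphi^{-1}$.

By Proposition \ref{prop_core} (2), $K$ and $K'$ now have equally many primes of degree one
above each prime of $k$ of good residue characteristic.
By the Density Theorem, the absolute Galois group of $k$ has the same permutation character
on the $k$-embeddings of $K$ as on those of $K'$.
If $k=\bQ$, this means $\zeta_K=\zeta_{K'}$,
and a field of degree at most $6$ is determined by its zeta function (\cite{Perlis}).
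If $k\neq\bQ$, then $K$ and $K'$ have the same degree, at most $3$, over $k$
and the same normal closure over $k$. So they are isomorphic over $k$.

An isomorphism over $k$ carries $f_1$ to $f'_1$.
Since class groups are finite, $f_1$ is ramified somewhere.
If $S=\{\fp\}$ and $S'=\{\fp'\}$, it follows that $\fp$ is mapped to $\fp'$.
\end{proof}

\begin{example}
In this generality residue characteristics need not be preserved at all primes.
Let $K=\bQ(\zeta_5)$ and $S=\{\fp\}$ with $\fp$ above $19$.
Then $[K_\fp:\bQ_{19}]=2$,
and the fundamental unit $(1+\sqrt5)/2$ topologically generates
an open subgroup of $\bZ_{19}^\times$.
So $\pi_1^\ab(X)$ is infinite,
but the Frobenius elements of the infinitely many inert rational primes
lie in its finite torsion subgroup.
Two of them coincide.
If $\cM$ is the set of all closed points,
Proposition \ref{prop_group} (2) gives an automorphism of $Q^\ab(X,\cM)$
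which exchanges these two primes.
\end{example}

\subsection{The case of an invertible prime}

If $p$ is invertible on $X$, every element of $H_p(K)$ factors through $\pi_1^\ab(X)$.
We can then say exactly which isomorphisms of groups come from quandles.

\begin{theorem}\label{thm_ab}
Assume that a prime number $p$ is invertible on $X$.
For an isomorphism $\psi:\pi_1^\ab(X)\to\pi_1^\ab(X')$ of profinite groups,
the following are equivalent.
\begin{itemize}
\item[(a)] $\psi$ is induced by an isomorphism $\varphi:Q^\ab(X,\cM)\to Q^\ab(X',\cM')$
for some $\cM$ and $\cM'$ of density $1$.
\item[(b)] $L(\chi\circ\psi,s)=L(\chi,s)$
for all continuous complex characters $\chi$ of $\pi_1^\ab(X')$.
\end{itemize}
Given $\varphi$ as in (a), $p$ is invertible on $X'$,
and $N\bphi(\fl)=N\fl$ for all $\fl\in\cM$.

If $K$ is not totally real, these conditions are also equivalent to the following.
\begin{itemize}
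\item[(c)] There is an isomorphism $\sigma:K\to K'$ which extends to
an isomorphism $K_S^\ab\to K_{S'}^{\prime\,\ab}$ inducing $\psi$.
\end{itemize}
In this case $\sigma$ is unique, and for any $\varphi$ as in (a)
we have $\bphi(\fl)=\sigma(\fl)$ for all but finitely many $\fl\in\cM$ of degree one.
\end{theorem}
\begin{proof}
Assume (a), and apply Proposition \ref{prop_core} to the single homomorphism $\nu_K$.
Its core is $\bQ$, so $\nu_K\circ\psi^{-1}=\nu_{K'}$.
As $\nu_{K'}$ is ramified at every prime above $p$, all these primes lie in $S'$.
Moreover $\log_pN\bphi(\fl)=\log_pN\fl$ for all $\fl\in\cM$.
The ratio of the norms is a positive rational root of unity, hence $1$.

(a) $\Rightarrow$ (b)
Let $l$ be a good prime.
The representation of $\Gamma$ induced from $\chi$ has trace $\sum\chi(F_{\fl'})$
at a Frobenius element for $l$, the sum being over the primes of degree one above $l$.
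Since $\bphi$ matches these with the primes of degree one of $K$ above $l$,
the representation induced from $\chi\circ\psi$ has the same trace.
By the Density Theorem the two representations are isomorphic, which gives (b).

(b) $\Rightarrow$ (a)
Let $\cM$ and $\cM'$ consist of the primes of degree one above those $l$
which are unramified in $K$ and $K'$ and lie below no prime of $S$ or $S'$.
Comparing coefficients of $l^{-s}$, we get
$\sum\chi(\psi(F_\fl))=\sum\chi(F_{\fl'})$ for all $\chi$,
where $\fl\in\cM$ and $\fl'\in\cM'$ run through the primes above $l$.
By Fourier inversion on finite quotients,
the multisets $\{\psi(F_\fl)\}$ and $\{F_{\fl'}\}$ are equal.
So $\psi$ is part of a compatible pair, and Proposition \ref{prop_group} (2) applies.

Now let $K$ be not totally real. Clearly (c) implies (b).

(a) $\Rightarrow$ (c)
Apply Proposition \ref{prop_core} to an element $f\in H_p(K)$ with core $K$
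(Lemma \ref{lem_core}).
We obtain an embedding $\sigma:K\to K'$,
which is an isomorphism by Theorem \ref{thm_general} (2).
Since $\bphi$ preserves norms, Proposition \ref{prop_core} (2) shows that
$\bphi(\fl)=\sigma(\fl)$ for all but finitely many $\fl\in\cM$ of degree one.
Identify $K$ with $K'$ by $\sigma$,
and let $q$ and $q'$ be the projections from $\Gal(K^\ab_{S\cup S'}/K)$
to $\pi_1^\ab(X)$ and $\pi_1^\ab(X')$.
Then $\psi\circ q$ and $q'$ agree on the Frobenius elements of a set of primes of density $1$,
so they are equal. This is (c).
Any $\sigma$ as in (c) carries $f$ to $f\circ\psi^{-1}$,
so it is unique by Proposition \ref{prop_core} (1).
\end{proof}

\begin{remark}
These results contain the main theorem of \cite{Tak}, with no assumption on $K'$.
If $K$ is $\bQ$ or real quadratic and $\pi_1^\ab(X)$ is infinite,
then a prime is invertible on $X$, and Theorems \ref{thm_general} and \ref{thm_ab} apply.
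If $K$ is imaginary quadratic and $S=\{\fp\}$, then the core of $X$ is $K$.
As $\cO_K^\times$ is finite, the homomorphisms to $\bQ_p$ separate
the closed points of $X$, so $\bphi=\sigma$ on all of $\cM$.
\end{remark}

Passing to finite covers, we can include the totally real fields and recover $S$ as well.

\begin{theorem}\label{thm_full}
Assume that a prime number $p$ is invertible on $X$
and that $\cM$ and $\cM'$ have density $1$.

(1) For any isomorphism $\varphi:Q(X,\cM)\to Q(X',\cM')$
there is a unique field isomorphism $\tilde\sigma:K_S\to K'_{S'}$
with $\psi(g)=\tilde\sigma g\tilde\sigma^{-1}$ for all $g\in\pi_1(X)$.
It satisfies $\tilde\sigma(K)=K'$ and $\tilde\sigma(S)=S'$,
and $\bphi$ preserves norms.

(2) If $Q^\mab(X,\cM)\cong Q^\mab(X',\cM')$, then $X\cong X'$.
\end{theorem}
\begin{proof}
Put $L=L_1=K_S$ in case (1), and $L=K_S^\mab$, $L_1=K_S^\ab$ in case (2).
Abelianizing $\psi$ gives a compatible pair.
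By Theorem \ref{thm_ab}, $\bphi$ preserves norms and $p$ is invertible on $X'$.

Let $M$ be a finite Galois extension of $K$ with $K(\mu_{2p})\subseteq M\subseteq L_1$.
Put $U=\Gal(L/M)$, and let $M'\subseteq L'_1$ be the fixed field of $\psi(U)$.
Let $X_M$ be the normalization of $X$ in $M$.
In both cases $L$ contains $M_S^\ab$, so $U^\ab=\pi_1^\ab(X_M)$, and similarly for $M'$.
The $U$-orbits in the quandle form the set $\cM_M$ of primes of $M$ above $\cM$,
which has density $1$.
The Frobenius element of $x$ over $M$ is the first positive power of $F_x$ lying in $U$.
Hence $\psi$ and $\varphi$ induce a compatible pair $(\psi_M,\bphi_M)$
for $X_M$ and $X'_{M'}$.
As $M$ is not totally real, Theorem \ref{thm_ab} gives $\sigma_M:M\to M'$,
which agrees with $\bphi_M$ on all but finitely many primes of degree one in $\cM_M$.

An automorphism of $M$ which fixes a prime of degree one is the identity.
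So two isomorphisms $M\to M'$ are equal as soon as they agree on one such prime.
From $\bphi_M(g\fl)=\psi(g)\bphi_M(\fl)$ we therefore get
$\sigma_Mg=\psi(g)\sigma_M$ for all $g\in\Gal(L/K)$.
In particular $\sigma_M(K)=K'$, and $\sigma_{M_1}(M)=M'$ whenever $M\subseteq M_1$.
Since $\bphi_{M_1}$ lies over $\bphi_M$, the same principle gives $\sigma_{M_1}|_M=\sigma_M$.
Thus the $\sigma_M$ glue to an isomorphism $\tilde\sigma:L_1\to L'_1$ compatible with $\psi$.
In case (1), any isomorphism inducing $\psi$ maps $M$ to $M'$ and induces $\psi_M$.
It restricts to $\sigma_M$ by Theorem \ref{thm_ab}, which proves uniqueness.

It remains to show that $\tilde\sigma(S)=S'$.
Let $\fq\in S$, write $\fq^h=\alpha\cO_K$ with $h>0$, and choose $m$ with $p^m\nmid h$.
For any $M$ as above containing $\mu_{p^m}$,
the field $M_S^\ab$ contains a $p^m$-th root of $\alpha$.
So $\fq$ ramifies in $M_S^\ab/K$.
As $\sigma_M$ extends to an isomorphism $M_S^\ab\to M_{S'}^{\prime\,\ab}$,
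we have $\tilde\sigma(\fq)\in S'$.
The fields $M'$ exhaust $L'_1$, so the same argument applies to $\tilde\sigma^{-1}$.
\end{proof}

\subsection{Finitely many primes}

In the next theorem $\cM$ and $\cM'$ may be finite, in which case the quandles are compact.

\begin{theorem}\label{thm_finite}
Let $K$ and $K'$ have degree at most $n$, neither being totally real,
and let a prime number $p$ be invertible on $X$ and $X'$.
Let $\cM$ and $\cM'$ be sets of closed points of degree one,
each having at least $8n^2$ distinct residue characteristics.
If $Q^\ab(X,\cM)\cong Q^\ab(X',\cM')$, then $K\cong K'$.
\end{theorem}
\begin{proof}
Let $J\subseteq\pi_1^\ab(X)$ be the closed subgroup generated by the $F_\fl$ for $\fl\in\cM$,
and put $Z=\bigcap_{\fl\in\cM}\overline{\langle F_\fl\rangle}$.
By the first two facts recalled in Section 2,
the closure of $\Inn(Q^\ab(X,\cM))$ is $J/Z$.
So an isomorphism $\varphi$ of quandles induces $J/Z\cong J'/Z'$,
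with $F_x\mapsto F_{\varphi(x)}$.

The sets $E$ of Proposition \ref{prop_key} have fewer than $8n^2$ elements.
Taking $f'=0$ there and using \eqref{eq_read},
we see that no nonzero $f\in H_p(K)$ vanishes on $\cM$.
Since $\dim H_p(K)\geq2$, two of the $F_\fl$ define
linearly independent functionals on $H_p(K)$.
An element of $Z$ defines a multiple of each of them.
Hence every $f\in H_p(K)$ vanishes on $Z$.

Choose $f$ with core $K$.
It gives a continuous homomorphism $J'\to J'/Z'\cong J/Z\to\bQ_p$.
This extends to some $f'\in H_p(K')$,
because the pro-$p$ part of $\pi_1^\ab(X')$ is a finitely generated $\bZ_p$-module.
Let $E$ be the set attached to $(f,f')$, and take $\fl\in\cM$ not above $E$.
Let $x$ lie above $\fl$, and let $\fl'\in\cM'$ be the prime below $\varphi(x)$.
Then $f(\fl)=f'(\fl')$, so $\Theta_f(\fl)$ and $\Theta_{f'}(\fl')$ agree above $c(\fl)$.
By \eqref{eq_read} we have $c(\fl')=c(\fl)$,
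and Lemma \ref{lem_match} identifies $K$ with the core of $f'$, a subfield of $K'$.
By symmetry $K'$ also embeds in $K$.
\end{proof}

\section{Two totally real fields of degree $8$}

Let $k=\bQ(b)$, where $b$ is a root of $P(x)=x^4-2x^3-3x^2+5x+1$, and put $A=b(b-2)$.
Define $K_1=k(\theta)$ and $K_2=k(\xi)$ by
\[
\theta^2-\theta-b^2=0,\qquad \xi^2-A\xi+b^2-b-3=0.
\]

\begin{theorem}\label{thm_example}
The fields $K_1$ and $K_2$ are totally real of degree $8$ and are not isomorphic,
and $3$ is inert in both.
Let $X_i=\Spec\cO_{K_i}\setminus\{(3)\}$, and let $\cM_i$ be the set of all its closed points.
Then $\pi_1^\ab(X_i)\cong\bZ_3^\times$ and $Q^\ab(X_1,\cM_1)\cong Q^\ab(X_2,\cM_2)$.
\end{theorem}

We first collect some facts on these fields.
The polynomial $P$ is irreducible modulo $3$ and has prime discriminant $2777$.
So $\cO_k=\bZ[b]$, and the Galois group of $P$ is $S_4$.
The roots are approximately $-1.596$, $-0.183$, $1.516$ and $2.263$,
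and the units $-1$, $b$, $b-2$ and $b^2-2$ have independent signatures.
The Minkowski bound is less than $5$, and the only prime of norm less than $5$ is $(b-1)$.
Hence $k$ has narrow class number $1$.

The two quadratic equations have discriminants
$\beta_1=1+4b^2$ and $\beta_2=11-b+3b^2-2b^3$,
which are totally positive of norm $2777$. We have
\[
P(x)\equiv(x+256)^2(x+95)(x-609)\pmod{2777},
\]
and $\beta_1$ and $\beta_2$ vanish modulo $2777$ at $b=-95$ and $b=609$ respectively.
Thus $(\beta_1)$ and $(\beta_2)$ are the two primes of $k$ above $2777$
which are unramified over $\bQ$, and $K_i/k$ is ramified exactly at $(\beta_i)$.
The field $K_i$ is totally real of discriminant $2777^3$.
As $2777$ is not a square modulo $3$, $\beta_i$ is not a square in $\cO_k/3=\bF_{81}$,
and $3$ is inert in $K_i$.

\begin{lemma}\label{lem_gassmann}
We have $\zeta_{K_1}=\zeta_{K_2}$ and $K_1\not\cong K_2$.
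\end{lemma}
\begin{proof}
We show that the fields realize the classical Gassmann triple in $\mathrm{GL}_2(\bF_3)$.
Identify $S_4$ with $\mathrm{PGL}_2(\bF_3)$, acting on the four lines of $\bF_3^2$.
The obstruction to lifting $\Gamma\to S_4$ to $\mathrm{GL}_2(\bF_3)$
is a class in the Brauer group of $\bQ$.
It vanishes at the unramified primes, and at infinity since $k$ is totally real.
By reciprocity it vanishes at $2777$ too, so a lift $\rho$ exists.
At each prime other than $2777$, $\rho$ is locally a quadratic twist of an unramified lift.
After twisting by a quadratic Dirichlet character,
we may assume that $2777$ is the only ramified prime.
The map $\rho$ is surjective, since a lift of a $4$-cycle has fourth power $-1$.
The inertia group at $2777$ has cyclic image, generated by a lift of a transposition,
that is, by a conjugate of $\mathrm{diag}(1,-1)$.

The field $k$ corresponds to the stabilizer of a line $\Lambda$.
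The actions on $\Lambda$ and on $\bF_3^2/\Lambda$ define two quadratic characters of $k$.
The primes $(\beta_1)$ and $(\beta_2)$ correspond to the two eigenlines of inertia,
and at the third prime above $2777$ the restriction of $\rho$ to $k$ is unramified.
So, among finite primes, one character is ramified exactly at $(\beta_1)$
and the other exactly at $(\beta_2)$.
As $k$ has narrow class number $1$, these properties determine the characters,
and they cut out $K_1$ and $K_2$.

Hence $\Sigma_{K_1}$ and $\Sigma_{K_2}$ are, in some order,
the sets of nonzero vectors of $\rho$ and of its dual.
A matrix fixes as many vectors as covectors, so $\zeta_{K_1}=\zeta_{K_2}$.
The stabilizer of a nonzero covector fixes no nonzero vector, so $K_1\not\cong K_2$.
\end{proof}

\begin{lemma}\label{lem_class}
The narrow class number of $K_i$ is $1$.
\end{lemma}
\begin{proof}
If it were even, $K_i$ would have a quadratic extension,
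unramified at all finite primes and Galois over $k$.
This would be abelian over $k$, and the inertia field of $(\beta_i)$
would be a quadratic extension of $k$ unramified at all finite primes, which is impossible.
So the narrow class number is odd, and it equals the class number.

A totally real field of degree $n$ has root discriminant
at least $60.8\exp(-8.6\,n^{-2/3})$, unconditionally (\cite{Poitou}).
This exceeds $21$ for $n\geq24$.
The Hilbert class field of $K_i$ has root discriminant $2777^{3/8}<19.6$,
so the class number is less than $3$.
\end{proof}

\begin{lemma}\label{lem_units}
The cyclotomic character $\pi_1^\ab(X_i)\to\bZ_3^\times$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $U=(\cO_{K_i}\otimes\bZ_3)^\times$,
and let $W\subseteq U$ be the closure of the group of totally positive units.
By Lemma \ref{lem_class} we have $\pi_1^\ab(X_i)\cong U/W$,
and the cyclotomic character is given, up to inversion, by the norm.
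The norm $U\to\bZ_3^\times$ is surjective, with kernel isomorphic to $\mu_{3280}\times\bZ_3^7$,
where $3280=16\cdot5\cdot41$.
We must show that $W$ is the whole kernel.

Consider orders in $\bF_{3^8}^\times$, a group of order $32\cdot5\cdot41$.
By Lemma \ref{lem_class} there is a unit of norm $-1$.
It is not a square modulo $3$, so its order is divisible by $32$.
The order of $b$ is $20$.
The units $\theta$ and $\xi$ have orders divisible by $41$,
because their squares do not lie in $\bF_{81}$.
Squaring these units, we see that $W\supseteq\mu_{3280}$.

Let $\Phi$ be the Frobenius automorphism of $\cO_{K_i}\otimes\bZ_3$, and put
\[
D(x)=\frac{\Phi(x)-x^3}{3}\bmod 3,\qquad \delta(u)=D(u)/u^3\quad(u\in U).
\]
The map $\delta:U\to\bF_{3^8}$ is a homomorphism.
By Nakayama's Lemma, it suffices to find seven global units
whose images under $\delta$ are linearly independent over $\bF_3$.
Hensel's Lemma gives $\Phi(b)\equiv3+3b+6b^2+7b^3\pmod 9$, from which
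\[
\delta(b)=-1-b^3,\qquad\delta(b-2)=-b+b^3,\qquad\delta(b^2-2)=1-b^2.
\]
These are three independent elements of $\bF_{81}$.
We need four more which are independent modulo $\bF_{81}$.

Let a bar denote conjugation over $k$.
Let $u$ be a unit with $u-\bar u=\sqrt{\beta_i}$, and put $t=u+\bar u$ and $n=u\bar u$.
From $D(u)+D(\bar u)=D(t)+nt$ and $\delta(u)+\delta(\bar u)=\delta(n)$ we obtain
\[
\Delta(u):=\bigl(\sqrt{\beta_i}\bigr)^3\bigl(\overline{\delta(u)}-\delta(u)\bigr)
=D(t)+nt+t^3\delta(n).
\]
The right hand side can be computed in $\bZ[b]/9$. The results are as follows.
\[
\begin{array}{l|l|l}
u & n & \Delta(u)\\ \hline
\theta & -b^2 & 1-b^2+b^3\\
\theta+1 & 2-b^2 & 1\\
\theta+b & b & -b^3\\
\theta+b^2-b-3 & 5-2b^2 & -b+b^2\\ \hline
\xi & b^2-b-3 & -1+b^2+b^3\\
\xi-1 & b-2 & -1-b+b^3\\
\xi+b-2 & b^3-2b^2-b+1 & 1+b+b^2+b^3\\
\xi-A^{-1} & A^{-1} & -1+b-b^3
\end{array}
\]
Each $n$ has norm $\pm1$, so each $u$ is indeed a unit.
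In each half of the table the four values of $\Delta$ are independent over $\bF_3$.
Hence the four values of $\delta$ are independent modulo $\bF_{81}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_example}]
By Lemma \ref{lem_units}, both groups $\pi_1^\ab(X_i)$ are identified with $\bZ_3^\times$
in such a way that $F_\fl$ corresponds to $N\fl$.
By Lemma \ref{lem_gassmann} the fields are not isomorphic,
but there is a norm-preserving bijection $\cM_1\to\cM_2$.
This gives a compatible pair, and we conclude by Proposition \ref{prop_group} (2).
\end{proof}

\section{Automorphism groups}

In Theorem \ref{thm_full} (1), the points $\varphi(x)$ and $\tilde\sigma(x)$
have the same Frobenius element.
To conclude that they are equal, we use the following hypothesis.
\begin{itemize}
\item[$(\mathrm{AI}_p)$] Elements of $\cL_p$ which are linearly independent over $\bQ$
are algebraically independent over $\bQ$.
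\end{itemize}
This is a special case of the $p$-adic Schanuel conjecture.
According to \cite{VP}, a proof of that conjecture was announced by OpenAI in December 2026.
We have not examined it, and we keep $(\mathrm{AI}_p)$ as an assumption.
It is used only in this section.

\begin{theorem}\label{thm_points}
Assume that $p$ is invertible on $X$ and that $(\mathrm{AI}_p)$ holds.
Then distinct primes of $K_S$ outside $S$ have distinct Frobenius elements in $\pi_1(X)$.

Consequently, in Theorem \ref{thm_full} (1) we have $\varphi(x)=\tilde\sigma(x)$ for all $x$.
In particular, if $\cM$ has density $1$,
then $\Aut(Q(X,\cM))$ is the group of automorphisms of the field $K_S$
which preserve $K$ and $\cM$.
\end{theorem}
\begin{proof}
Regard $K_S$ as a subfield of $\Qbar$, and suppose that $x\neq y$ and $F_x=F_y$.
Let $M\subseteq K_S$ be a finite Galois extension of $K$,
so large that the primes $\fl$ and $\fm$ of $M$ below $x$ and $y$ are distinct.
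They have the same Frobenius element in $\pi_1^\ab(X_M)$.
Write $(\fl\fm^{-1})^h=\alpha\cO_M$ with $h>0$,
and let $u_1,\dots,u_r$ be fundamental units of $M$.
Every element of $H_p(M)$ vanishes on $\alpha\cO_M$,
so $\log_p\alpha$ lies in the span of the $\log_pu_j$ in $M\otimes\bQ_p$.

Let $Y\subset\Qbar^\times$ be generated by the conjugates of $\alpha$ and of the $u_j$.
For a homomorphism $\lambda$ from $Y$ to the additive group of a field of characteristic $0$,
let $B(\lambda)$ be the matrix with rows
\[
\bigl(\lambda(\tau u_1),\dots,\lambda(\tau u_r),\lambda(\tau\alpha)\bigr),
\qquad\tau\in\Sigma_M.
\]
Its minors are polynomials over $\bZ$ in the values of $\lambda$
on a basis of $Y$ modulo torsion.
Since $B(\log_p)$ has rank at most $r$,
$(\mathrm{AI}_p)$ shows that every $B(\lambda)$ has rank at most $r$.

Take an archimedean absolute value $|\cdot|$ of $\Qbar$,
with complex conjugation $\iota\in\Gamma$, and a prime $w$ of $\Qbar$.
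The real matrices $B(\log|\cdot|)$ and $B(\log|\cdot|+w)$ have the same first $r$ columns,
and these are independent by the Unit Theorem.
So the difference $(w(\tau\alpha))_\tau$ of their last columns lies in the span of those columns.
It is therefore invariant under $\tau\mapsto\iota\tau$.
As $w$ and $|\cdot|$ are arbitrary, every complex conjugation fixes
the fractional ideal generated by $\alpha$ in $\Qbar$.
Complex conjugations topologically generate $\Gal(\Qbar/\Qtr)$,
where $\Qtr$ is the maximal totally real field.
Hence $T=\Gal(\Qbar/K\Qtr)$ fixes $\fl$.
This holds for all large $M$, so $T$ fixes $x$.

Thus the image of $T$ in $\pi_1(X)$ lies in $\overline{\langle F_x\rangle}$.
It is killed by $\nu_K$, whereas $\nu_K(F_x)\neq0$, so it has trivial pro-$p$ part.
Now put $M=K(\mu_{2p})$.
It follows that every element of $H_p(M)$ factors through
$\Gal(M\Qtr/M)=\Gal(\Qtr/M\cap\Qtr)$,
and so comes from the proper subfield $M\cap\Qtr$.
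This contradicts Lemma \ref{lem_core}.

The remaining assertions follow from Theorem \ref{thm_full}
and the equality $F_{\varphi(x)}=\psi(F_x)=F_{\tilde\sigma(x)}$.
\end{proof}

\end{document}
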